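\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\oo}{\mathcal O}
\newcommand{\bb}{\mathcal B}
\newcommand{\g}{\Gamma}
\newcommand{\gq}{\Gamma_{\Q}}
\newcommand{\kh}{K^h}
\newcommand{\vb}{\bar v}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\nn}{\noindent}
\newcommand{\defn}{\medskip\noindent{\bf Definition. }}

\title[Factorization in arbitrary rank]{Polynomial factorization over henselian fields of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a valued field $(K,v)$ of arbitrary rank and a square-free $g\in K[x]$ of degree $n$, we factorize $g$ over a henselization of $(K,v)$ in a number of operations polynomial in $n$, if the residual characteristic is zero or larger than $n$. In small residual characteristic, we obtain a polynomial bound over finitely ramified fields, and a terminating algorithm for all defectless polynomials over computable fields. In the presence of defect, the problem is shown to be undecidable.
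\end{abstract}

\maketitle

\section*{Introduction}

The use of Newton polygons to decompose a prime in a number field goes back to \O.~Ore \cite{Ore}. S.~Maclane turned it into a method for extending a discrete rank-one valuation $v$ on a field $K$ to a simple extension $K[x]/(g)$, which amounts to factorizing $g$ over the completion of $K$ \cite{Mac}. Through the work of K.~Okutsu and J.~Montes, the method became the \emph{OM-algorithm} \cite{HN}. A.~Poteaux and M.~Weimann accelerated it by means of approximate roots \cite{PW}.

The underlying theory was extended to all valued fields by M.~Vaqui\'e \cite{Vaq} and by Herrera, Mahboub, Olalla and Spivakovsky \cite{HMOS}. In that setting the completion is replaced with a henselization $\kh$, and the OM-algorithm may get trapped in an infinite sequence of refinements. An OM approach to separable defectless polynomials was proposed in \cite{RPO}, but infinite refinements occur for these polynomials too \cite[Sec.~5.3]{OM}.

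The closest work to ours is that of Alberich-Carrami\~nana, Gu\`ardia, Nart, Poteaux, Ro\'e and Weimann \cite{OM}. Let $p$ be the residual characteristic and $n=\deg(g)$. They obtain an irreducibility test over $\kh$ when $p\nmid n$. They also obtain a factorization algorithm, with no complexity bound, when \emph{$v$ has rank one, and $p=0$ or $p>n$}. They leave open the existence of a factorization algorithm over arbitrary henselian fields. The later work known to us, such as \cite{PVW}, does not settle this question.

In this paper, we remove the condition on the rank and we answer that question. At the input of a monic square-free $g\in K[x]$, our algorithms output

\smallskip
(a) \ An exact description of each irreducible factor of $g$ in $\kh[x]$. In rank one, it yields approximations of any prescribed precision.

(b) \ All extensions of $v$ determined by these factors, with their value groups, residue fields, ramification indices and residual degrees.
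\smallskip

They are deterministic, and they rely on the basic operations listed in Section \ref{subsecProblem}. We obtain (a) and (b) in each of the following situations.

\begin{itemize}
\item For $v$ of \emph{arbitrary rank} and $p=0$ or $p>n$, in a number of operations polynomial in $n$ (Theorem \ref{main}). This is the main result. The bound involves neither the rank nor the value of the discriminant.
\item For $v$ of arbitrary rank and finitely ramified, and \emph{any} $p>0$, in a number of operations polynomial in $n$ and the absolute ramification index (Theorem \ref{finram}).
\item For \emph{all defectless} $g$, if the elements of $K$ can be enumerated (Theorem \ref{search}). This uses an exhaustive search, which we avoid for a class of discrete valuations of finite rank in characteristic $p$ (Theorem \ref{frob}).
\end{itemize}

On the other hand, there is a computable valued field of rank one, with all basic operations available, over whose henselization irreducibility is undecidable in degree $n=p$ (Theorem \ref{undec}). Thus, the open problem of \cite{OM} has a negative answer in full generality, and the condition $p>n$ cannot be relaxed to $p\ge n$.

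We use no key polynomials. In Sections 1 and 2, we reduce the problem to finding a basis of $K[x]/(g)$ which is orthogonal for the spectral norm. In Section 3, we find such a basis in at most $n$ steps, by a Gram--Schmidt process for the trace form. A single projection does the work of a whole, possibly infinite, sequence of refinements. Section 4 deals with small residual characteristic, and Section 5 with undecidability.

Several ingredients are classical. Spectral norms and orthogonal bases are treated in \cite{BGR} for rank one; in the discrete case they give the reduced bases of \cite{Bauch,MN}. The trace form detects radicals in the computation of maximal orders \cite{BL}. Splitting by characteristic polynomials and idempotents is the principle of the Round Four algorithm \cite{FPR}. Exact computation in $\kh$ is due to Kuhlmann and Lombardi \cite{KL}; see also \cite{KLP}. In characteristic zero, model theory reduces first-order questions on $\kh$ to the theory of its leading term structures \cite{Fl}, a stronger oracle than ours. Finally, Harrison-Trainor showed that the number of extensions of a computable valuation need not be computable \cite[Sec.~3]{HT}. In his example membership in the value group is undecidable, whereas in ours the only obstruction is the defect.

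\medskip
\nn{\bf Notation. }We denote by $\oo$, $k$ and $\g$ the valuation ring, residue field and value group of $(K,v)$. We write $p=\chr(k)$ and $\gq=\g\otimes\Q$. We fix an extension $\vb$ of $v$ to an algebraic closure $\overline K$, and the corresponding henselization $\kh\subset\overline K$.

\section{The spectral norm and orthogonal bases}

\subsection{The factorization problem}\label{subsecProblem}

A \emph{basic operation} is any of the following.

\begin{enumerate}
\item[(O1)] Arithmetic and equality tests in $K$ and $k$; arithmetic and comparisons in $\gq$; evaluation of $v$.
\item[(O2)] Evaluation of the residue map $\oo\to k$ and of a section of it.
\item[(O3)] Factorization in $\kappa[y]$, for a finite extension $\kappa/k$.
\item[(O4)] Deciding whether $\gamma\in\gq$ lies in $\g$ and, if so, finding an element of $K$ with value $\gamma$.
\end{enumerate}

The first three are those of \cite[Sec.~5.2]{OM}. The OM-algorithm needs (O4) as well, to compute relative ramification indices and lifts. We only apply (O3) to fields and polynomials of degree at most $n$.

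From now on, $g\in K[x]$ is monic and square-free of degree $n$, with roots $\theta_1,\dots,\theta_n\in\overline K$, counting multiplicities. Let
$$A=K[x]/(g).$$
Since $\kh/K$ is separable, $g=G_1\cdots G_r$ with pairwise different monic irreducible $G_i\in\kh[x]$. For $a\in A$, put $w_i(a)=\vb(a(\theta))$, where $\theta$ is any root of $G_i$. As $G_i$ runs over the factors of an irreducible divisor $h\in K[x]$ of $g$, the $w_i$ run without repetition over the extensions of $v$ to $K[x]/(h)$ \cite[Sec.~17]{End}.

Let $\g_i$ and $k_i$ be the value group and residue field of $w_i$, and denote
$$n_i=\deg(G_i),\qquad e_i=(\g_i:\g),\qquad f_i=[k_i:k].$$
We always have $e_if_i\le n_i$. We say that $g$ is \emph{defectless} if equality holds for all $i$.

The weak approximation theorem \cite[Thm.~3.2.7, Lem.~3.2.8]{EP}, applied to each field factor of $A$, shows that the residue maps give a surjection
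\begin{equation}\label{weak}
\{a\in A\mid w_i(a)\ge0\text{ for all }i\}\longrightarrow k_1\times\cdots\times k_r.
\end{equation}

\defn An element $E\in A$ \emph{isolates} $G_i$ if $w_i(E-1)>0$ and $w_j(E)>0$ for all $j\ne i$.

To \emph{solve the factorization problem} for $g$ means to compute $r$ and, for each $i$, an element isolating $G_i$, together with $n_i$, $e_i$, $f_i$, $\g_i$ and $k_i$.
\medskip

Section \ref{secFact} shows how to recover $G_i$ and $w_i$ from an isolating element.

\subsection{The spectral norm}

For $a\in A$, consider its trace $\tr(a)=\sum_ja(\theta_j)$ and its characteristic polynomial
$$\chi_a(y)=\prod\nolimits_j(y-a(\theta_j))=y^n+s_1y^{n-1}+\cdots+s_n\in K[y].$$
The Newton polygon of $\chi_a$ determines the multiset $V(a)$ of the $n$ values $\vb(a(\theta_j))$. In particular, we can compute the \emph{spectral norm}
\begin{equation}\label{spec}
w(a):=\min_{1\le i\le r}w_i(a)=\min_{1\le j\le n}v(s_j)/j
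\end{equation}
without knowing the $w_i$. Since $A$ is reduced, $w(a)=\infty$ only for $a=0$. For $a,b\in A$, $c\in K$ and $m\ge1$, we have
\begin{gather*}
w(a+b)\ge\min\{w(a),w(b)\},\qquad w(ca)=v(c)+w(a),\\
w(a^m)=m\,w(a),\qquad v(\tr(ab))\ge w(ab)\ge w(a)+w(b).
\end{gather*}

For $\gamma\in\gq$, consider the $k$-vector space
$$A_\gamma=\{a\in A\mid w(a)\ge\gamma\}/\{a\in A\mid w(a)>\gamma\}.$$
Define $A_{i,\gamma}$ in the same way, with $w_i$ in place of $w$. It has dimension $f_i$ if $\gamma\in\g_i$, and it vanishes otherwise.

\begin{lemma}\label{graded}
The natural map $A_\gamma\to\prod_iA_{i,\gamma}$ is an isomorphism. In particular, $A_0\simeq k_1\times\cdots\times k_r$ as $k$-algebras.
\end{lemma}

\begin{proof}
The map is injective because $w=\min_iw_i$. To prove surjectivity, fix $i$ with $\gamma\in\g_i$. By (\ref{weak}), it suffices to find $b\in A$ with $w(b)=w_i(b)=\gamma$. Indeed, we may then multiply $b$ by elements having any residue at $w_i$ and residue zero at all other $w_j$.

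Take $a\in A$ with $w_i(a)=\gamma$, an integer $e\ge1$ with $e\gamma\in\g$, and $\varpi\in K$ of value $e\gamma$. Put $u=a^e/\varpi$. There are infinitely many monic irreducible polynomials in $k[y]$. So we may choose a monic $P\in\oo[y]$ of positive degree such that $w_j(P(u))=0$ for all $j$ with $w_j(u)\ge0$. For the other indices, $w_j(P(u))=\deg(P)\,w_j(u)$. Hence $P(u)$ is invertible in $A$. Let $b=a/P(u)$.

If $w_j(u)\ge0$, then $w_j(b)=w_j(a)\ge\gamma$, with equality for $j=i$. If $w_j(u)<0$, then $w_j(b)=\gamma+(1/e-\deg(P))\,w_j(u)\ge\gamma$.
\end{proof}

\subsection{Orthogonal bases}\mbox{}

\defn A family $b_1,\dots,b_m$ of nonzero elements of $A$ is \emph{orthogonal} if
$$w\left(\sum\nolimits_jc_jb_j\right)=\min_j\{v(c_j)+w(b_j)\}\quad\text{for all }c_1,\dots,c_m\in K.$$

Orthogonal families are linearly independent, and they remain orthogonal if we multiply their members by elements of $K^*$. By (O4), we can always \emph{normalize} a family in this way, so that values $w(b_j)$ which are congruent modulo $\g$ are equal, and those in $\g$ are zero.

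\begin{proposition}\label{criterion}
A normalized family is orthogonal if and only if, for each $\gamma$, its members of value $\gamma$ have $k$-linearly independent classes in $A_\gamma$.

The algebra $A$ has an orthogonal basis if and only if $g$ is defectless.
\end{proposition}

\begin{proof}
In a nonzero sum $\sum_jc_jb_j$, the terms of minimal value involve elements $b_j$ with one and the same value $\gamma$. After scaling the sum, we may assume that the minimal value is $\gamma$. Then the sum has value $\gamma$ if and only if its class in $A_\gamma$ is nonzero. This proves the first statement.

By Lemma \ref{graded}, the largest cardinality of an orthogonal family is therefore
$$\sum\nolimits_{\gamma\in\gq/\g}\dim_kA_\gamma=\sum\nolimits_ie_if_i.$$
This equals $n=\sum_in_i$ exactly when $g$ is defectless.
\end{proof}

\section{Factorization from an orthogonal basis}\label{secFact}

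\subsection{Extensions of $v$}

The next lemma adapts a comparison of Newton polygons from \cite{KL}.

\begin{lemma}\label{eval}
If $E$ isolates $G_i$, then $w_i(a)$ can be computed, for any $a\in A$, in a number of basic operations polynomial in $n$.
\end{lemma}

\begin{proof}
We have $w_i(1-E)>0$, and $w_j(1-E)=0$ for $j\ne i$. Hence the multiset $V(a(1-E))$ is obtained from $V(a)$ by replacing $n_i$ copies of $w_i(a)$ with copies of $w_i(a)+w_i(1-E)$. If the two multisets coincide, then $w_i(a)=\infty$. Otherwise, $w_i(a)$ is the only value whose multiplicity drops.
\end{proof}

\begin{theorem}\label{reduction}
Given an orthogonal basis $b_1,\dots,b_n$ of $A$, the factorization problem for $g$ can be solved in a number of basic operations polynomial in $n$.
\end{theorem}

\begin{proof}
Normalize the basis. By orthogonality, the classes of the $b_j$ of value zero form a basis of $A_0$. The class of an element $\sum_jc_jb_j$ of non-negative value is obtained by reducing the coefficients $c_j$ of these $b_j$. Thus, linear algebra over $K$ gives the multiplication table of $A_0$.

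We decompose $A_0$ by adjoining its basis elements one at a time. Suppose that the subalgebra generated so far has been written as a product of fields. Let $\kappa$ be one of them, $\epsilon$ its identity element, and $z$ the next basis element. Compute by linear algebra the minimal polynomial of $\epsilon z$ over $\kappa$. It is square-free, because $A_0$ is reduced. Its factorization and the Chinese remainder theorem decompose $\kappa[\epsilon z]$ into fields. After at most $n^2$ factorizations, we know all factors $k_i$ of $A_0$ and their identity elements $\epsilon_i$. In particular, we know $r$ and the $f_i$.

Any lift $E_i\in A$ of $\epsilon_i$ isolates $G_i$. The degree $n_i$ is the multiplicity of $0$ in $V(E_i)$, and $e_i=n_i/f_i$ by Proposition \ref{criterion}.

Finally, $A_\gamma$ is spanned by classes of scalar multiples of the $b_j$ with $w(b_j)\in\gamma+\g$, and it maps onto $A_{i,\gamma}$. Hence $\g_i$ is the union of the cosets $w(b_j)+\g$, for those $j$ with $w_i(b_j)=w(b_j)$. Lemma \ref{eval} finds these indices.
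\end{proof}

As a by-product, we get the integral closure of $\oo$ in $A$. It consists of the sums $\sum_jc_jb_j$ with $v(c_j)\ge-w(b_j)$ for all $j$.

\subsection{The irreducible factors and their approximants}

Let $v_0$ be the Gauss valuation on $\kh[x]$, given by the minimal value of the coefficients.

\begin{proposition}\label{factors}
Suppose that $E$ isolates $G=G_i$, and let $d=\deg(G)$.
\begin{enumerate}
\item[(i)] The polynomial $\chi_E\in\oo[y]$ reduces to $y^{n-d}(y-1)^d$. If $\chi^1\in\kh[y]$ is its monic Hensel factor lifting $(y-1)^d$, then
$$G=\gcd\left(g,\chi^1(E)\right).$$
\item[(ii)] Let $N=\binom nd$. The characteristic polynomial of $\bigwedge^dE$, acting on $\bigwedge^dA$, reduces to $y^{N-1}(y-1)$. If $\beta\in\kh$ is its root with residue $1$, then $G\in K(\beta)[x]$, and $G$ can be computed by linear algebra over $K(\beta)$.
\item[(iii)] Suppose $g\in\oo[x]$. Define $E_0=E$ and $E_{m+1}=3E_m^2-2E_m^3$. Let $G^{(m)}\in K[y]$ be the quotient in the division of $\chi_{xE_m}$ by $y^{n-d}$. Then
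$$v_0\left(G-G^{(m)}\right)\ge2^m\eta,\qquad\text{where }\ \eta=w(E^2-E)>0.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\varepsilon_j=1$ if $\theta_j$ is a root of $G$, and $\varepsilon_j=0$ otherwise. The residue of $E(\theta_j)$ is $\varepsilon_j$. Hence $\chi^1(E(\theta_j))=0$ if and only if $\varepsilon_j=1$. Since $g$ is square-free over $\kh$, this proves (i).

Let $L=\kh[x]/(G)$, viewed as a direct factor of $A\otimes\kh$. The eigenvalues of $\bigwedge^dE$ are the products of $d$ of the $E(\theta_j)$. Exactly one of them is a unit. It has residue $1$, and it is the eigenvalue on the line $\bigwedge^dL$. So this line is the kernel of $\bigwedge^dE-\beta$, and it has a generator $\omega$ defined over $K(\beta)$. Now $L=\{a\mid a\wedge\omega=0\}$, and $G$ is the characteristic polynomial of $x$ acting on $L$. This proves (ii).

We have $\vb(E(\theta_j)-\varepsilon_j)=\vb(E(\theta_j)^2-E(\theta_j))\ge\eta>0$. From the identities
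$$3y^2-2y^3=y^2(3-2y),\qquad 1-(3y^2-2y^3)=(1-y)^2(1+2y),$$
we deduce $\vb(E_m(\theta_j)-\varepsilon_j)\ge2^m\eta$. All $\theta_j$ are integral, so the coefficients of $\chi_{xE_m}$ and those of $\prod_j(y-\theta_j\varepsilon_j)=y^{n-d}G(y)$ differ by elements of value at least $2^m\eta$. This proves (iii).
\end{proof}

In rank one, the sequence $2^m\eta$ is unbounded, and (iii) gives the factors to any precision, as in \cite[Sec.~6.2]{OM}. In higher rank no algorithm can do so, because $K$ need not be dense in $\kh$ \cite[Sec.~5.1.1]{OM}. This is why we describe the factors exactly.

Item (i) is a description of polynomial size. Item (ii) expands it into the explicit model of $\kh$ of \cite{KL}, where one computes with Hensel roots such as $\beta$. This optional expansion involves a polynomial of degree $\binom nd$, and it is not included in our operation counts.

\section{Orthogonalization by traces}\label{secTrace}

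In this section, we assume that $\chr(K)=0$ or $\chr(K)>n$. Then
$$\tau=\max\{v(1),\dots,v(n)\}$$
is finite. Note that $\tau=0$ if $p=0$ or $p>n$.

\subsection{The excess of a family}\mbox{}

\defn Let $\bb=(b_1,\dots,b_m)$ be a family of nonzero elements of $A$, and let $\disc(\bb)=\det(\tr(b_ib_j))$. The \emph{excess} of $\bb$ is
$$\delta(\bb)=v(\disc(\bb))-2\sum\nolimits_jw(b_j)\in\gq\cup\{\infty\}.$$
The empty family has excess zero.
\medskip

The excess does not change when we multiply the $b_j$ by elements of $K^*$. If it is finite, then $\bb$ is linearly independent and the trace form is nondegenerate on its span.

\begin{lemma}\label{excess}
We have $\delta(\bb)\ge0$. If $\delta(\bb)=0$, then $\bb$ is orthogonal.
\end{lemma}

\begin{proof}
Since $v(\tr(b_ib_j))\ge w(b_i)+w(b_j)$, every term in the expansion of the determinant has value at least $2\sum_jw(b_j)$. Hence $\delta(\bb)\ge0$.

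Suppose $\delta(\bb)=0$ and let $a=\sum_jc_jb_j$, with $c_i\ne0$. Replacing $b_i$ with $a$ multiplies the discriminant by $c_i^2$. So the new family has excess $2\left(v(c_i)+w(b_i)-w(a)\right)$. This is non-negative, so that $w(a)\le v(c_i)+w(b_i)$ for all such $i$. The inequality $w(a)\ge\min_i\{v(c_i)+w(b_i)\}$ always holds.
\end{proof}

The trace of $a$ may have a much larger value than $w(a)$. However, this cannot happen for all powers of $a$.

\begin{lemma}\label{power}
For every nonzero $a\in A$, there exists $1\le j\le n$ such that
$$v(\tr(a^j))\le j\,w(a)+\tau.$$
\end{lemma}

\begin{proof}
By (\ref{spec}), $v(s_i)\ge i\,w(a)$ for all $i$, with equality for some index $h$. Newton's identity reads
$$-h\,s_h=\tr(a^h)+s_1\tr(a^{h-1})+\cdots+s_{h-1}\tr(a).$$
The left-hand side has value at most $h\,w(a)+\tau$. If the lemma were false, all terms on the right would have a larger value.
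\end{proof}

\subsection{The algorithm}

We denote by $\bb^\perp$ the subspace of all $a\in A$ with $\tr(ab)=0$ for every $b\in\bb$. If $\delta(\bb)$ is finite, then $A$ is the direct sum of $\bb^\perp$ and the span of $\bb$.

\medskip
\nn{\bf Trace algorithm}

\nn{\bf Input: }$g\in K[x]$ monic, square-free, of degree $n$, with $\tau<\infty$

\nn{\bf Output: }A basis $\bb$ of $A$ with $\delta(\bb)\le n\tau$
\medskip

\nn$\bb\leftarrow(\ )$

\nn{\bf while }$\#\bb<n$ {\bf do}

\quad pick any nonzero $a\in\bb^\perp$

\quad find $j$ as in Lemma \ref{power}; \ $c\leftarrow a^{j-1}$

\quad $c'\leftarrow$ projection of $c$ onto $\bb^\perp$, along the span of $\bb$

\quad {\bf if }$v(\tr(a^2))\le2w(a)+\tau$ {\bf then} append $a$ to $\bb$

\quad {\bf else if }$v(\tr(c'^2))\le2w(c)+\tau$ {\bf then} append $c$ to $\bb$

\quad {\bf else} append $a$ and $c$ to $\bb$

\nn{\bf return }$\bb$
\medskip

We append $c$ rather than $c'$. Both give the same discriminant, but we control only the value of $c$.

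\begin{theorem}\label{trace}
The Trace algorithm returns a basis of excess at most $n\tau$, after at most $n$ passes through the loop. It uses $O(n^4)$ operations in $K$, and $O(n^2)$ evaluations of $v$ and operations in $\gq$.
\end{theorem}

\begin{proof}
We show that the inequality $\delta(\bb)\le(\#\bb)\,\tau$ is preserved. It implies that $\bb$ stays linearly independent and that the projection is defined.

In the first case, the discriminant is multiplied by $\tr(a^2)$. In the second, it is multiplied by $\tr(c'^2)$. In both cases, the condition just tested says that the excess grows by at most $\tau$.

In the third case, note that $\tr(ac')=\tr(ac)=\tr(a^j)$, because $a\in\bb^\perp$. So the discriminant is multiplied by
$$\Delta=\tr(a^2)\tr(c'^2)-\tr(a^j)^2.$$
We have $w(a)+w(c)=j\,w(a)$. Since both tests failed,
$$v\left(\tr(a^2)\tr(c'^2)\right)>2j\,w(a)+2\tau\ge2v(\tr(a^j)).$$
Hence $v(\Delta)=2v(\tr(a^j))\le2w(a)+2w(c)+2\tau$, and the excess grows by at most $2\tau$.

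Each pass enlarges $\bb$. It solves two linear systems of size at most $n$, computes $a,\dots,a^n$ and their traces, and deduces $\chi_a$ from Newton's identities. With schoolbook arithmetic, this takes $O(n^3)$ operations in $K$. The value $w(a)$, the index $j$ and the two tests take $O(n)$ evaluations of $v$ and operations in $\gq$.
\end{proof}

\begin{theorem}\label{main}
Let $(K,v)$ be a valued field of arbitrary rank, and let $g\in K[x]$ be monic and square-free of degree $n$. If $p=0$ or $p>n$, the factorization problem for $g$ is solved by a deterministic algorithm in a number of basic operations bounded by a polynomial in $n$, independent of $(K,v)$ and $g$.
\end{theorem}

\begin{proof}
Here $\tau=0$. By Theorem \ref{trace} and Lemma \ref{excess}, the Trace algorithm returns an orthogonal basis. Now apply Theorem \ref{reduction}.
\end{proof}

\subsection{An example}\label{subsecExample}

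Let $K=\Q(t)$, and let $v\colon K^*\to\Z^2_{\operatorname{lex}}$ be given by $\ord_t$, followed by $\ord_p$ of the initial coefficient. For $p\equiv1\pmod4$, the OM-algorithm does not terminate on
$$g=x^4+sx^2+1,\qquad s=t+2$$
\cite[Sec.~5.3.1]{OM}. Run the Trace algorithm, taking for $a$ the projections of $1,x,x^2,x^3$. The first test always succeeds, and we get:
$$
\begin{array}{c|cccc}
b&1&x&x^2+s/2&x^3+(s-2/s)x\\ \hline
\tr(b^2)&4&-2s&t(t+4)&-2t(t+4)/s\\
w(b)&(0,0)&(0,0)&(1/2,0)&(1/2,0)
\end{array}
$$
Thus $A_0=\F_p[x]/(x^2+1)\simeq\F_p\times\F_p$. If $i_0\in\Z$ satisfies $i_0^2\equiv-1\pmod p$, the elements $(1\pm x/i_0)/2$ isolate the two irreducible factors of $g$. Each has degree $2$, ramification index $2$ and residual degree $1$.

\section{Small residual characteristic}

\subsection{An orthogonality test}

If $0<p\le n$, an orthogonal basis may have positive excess. We need a test which does not depend on the trace.

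\begin{proposition}\label{test}
For any $(K,v)$, a number of basic operations polynomial in $n$ suffices to decide whether a given normalized basis of $A$ is orthogonal. If it is not, we also find members $z_1,\dots,z_m$ of the basis, with a common value $\gamma$, and $c_1,\dots,c_m\in\oo$, one of them a unit, such that $w\left(\sum_lc_lz_l\right)>\gamma$.
\end{proposition}

\begin{proof}
Let $z_1,\dots,z_m$ be the members with a given value $\gamma$. By Proposition \ref{criterion}, it suffices to compute the $k$-linear relations between their classes in $A_\gamma$.

By (\ref{spec}), the order $e$ of $\gamma$ modulo $\g$ is at most $n$. Take $\varpi\in K$ of value $e\gamma$, and $\rho\in\overline K$ with $\rho^e=\varpi$. Then $K(\rho)/K$ is totally ramified of degree $e$, so its residue field is $k$. Let $\zeta_{l,j}\in\overline k$ be the residue of $z_l(\theta_j)/\rho$. A vector $(\bar c_l)\in k^m$ is a relation if and only if
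\begin{equation}\label{rel}
\sum\nolimits_l\bar c_l\,\zeta_{l,j}=0,\qquad1\le j\le n.
\end{equation}
For a fixed $j$, all $\zeta_{l,j}$ lie in the residue field of $K(\rho,\theta_j)$, which has degree at most $n$ over $k$.

For an indeterminate $U$, consider
$$R(y,U)=\prod\nolimits_j\left(y-\sum\nolimits_l\zeta_{l,j}U^{l-1}\right).$$
Let $y^n+\sum_hs_h(U)y^{n-h}$ be the characteristic polynomial of $\sum_lz_lU^{l-1}$ over $K[U]$. It can be computed in polynomially many operations \cite{Berk}. The coefficient of $y^{n-h}$ in $R$ is the reduction of $s_h/\rho^h$. This is the reduction of $s_h/\varpi^{h/e}$ if $e\mid h$, and it is zero otherwise, because then $h\gamma\notin\g$. Hence $R\in k[y,U]$ and we can compute it.

Call $(\zeta_1,\dots,\zeta_l)$ a \emph{prefix} if it equals $(\zeta_{1,j},\dots,\zeta_{l,j})$ for some $j$. Given a prefix of length $0\le l<m$, let $\kappa=k(\zeta_1,\dots,\zeta_l)$. Divide
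$$R\left(\zeta_1+\zeta_2U+\cdots+\zeta_lU^{l-1}+U^ly,\ U\right)$$
by the largest possible power of $U$, and set $U=0$. The $j$-th factor of $R$ contributes $y-\zeta_{l+1,j}$ if $j$ has the given prefix, and a nonzero constant otherwise. So we obtain a polynomial in $\kappa[y]$ whose roots are the continuations of the prefix. We factorize it and adjoin one root of each irreducible factor.

In this way, we find all prefixes of each length, up to conjugation over $k$. There are at most $n$ of each length, and each generates a field of degree at most $n$. Conjugate prefixes of length $m$ impose the same condition (\ref{rel}). Expanding these conditions in $k$-bases of the fields, we get a linear system over $k$ with at most $n^2$ equations.
\end{proof}

\subsection{Finitely ramified fields}

Suppose $\chr(K)=0$ and $p>0$. The valuation $v$ is \emph{finitely ramified} if the interval $(0,v(p)]$ of $\g$ has a finite number $e_K$ of elements. Then $\g$ has a least positive element $\iota$, and $v(p)=e_K\iota$. There is no restriction on the rank. For instance, the valuation of Section \ref{subsecExample} has $e_K=1$, for every prime $p$.

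\begin{theorem}\label{finram}
If $v$ is finitely ramified, the factorization problem for any monic square-free $g\in K[x]$ of degree $n$ is solved by a deterministic algorithm in a number of basic operations polynomial in $n$ and $e_K$.
\end{theorem}

\begin{proof}
We have $\tau=\lfloor\log_pn\rfloor e_K\iota$. Start with the basis $\bb$ returned by the Trace algorithm, and repeat the following step. Normalize $\bb$ and apply Proposition \ref{test}. If $\bb$ is orthogonal, stop. Otherwise, replace some $z_l$ whose coefficient $c_l$ is a unit with $z=c_1z_1+\cdots+c_mz_m$.

The replacement does not change $v(\disc(\bb))$, so it lowers the excess by $2(w(z)-\gamma)>0$. By (\ref{spec}), $hh'(w(z)-\gamma)\in\g$ for some $1\le h,h'\le n$. Hence the excess drops by at least $2\iota/n^2$. It starts at most at $n\tau$ and it is never negative. So there are at most $\frac12e_Kn^3\log_pn$ replacements. We conclude by Theorem \ref{reduction}.
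\end{proof}

The first phase is essential in higher rank. The excess of an arbitrary basis may exceed every multiple of $\iota$, and then the replacements alone need not terminate.

\subsection{Discrete valuations in characteristic $p$}

Suppose now $\chr(K)=p>0$. Assume that $K$ has a finite basis $(u_\alpha)$ over $K^p$ such that
\begin{equation}\label{pbasis}
v\left(\sum\nolimits_\alpha c_\alpha^pu_\alpha\right)=\min_\alpha\{p\,v(c_\alpha)+v(u_\alpha)\}\quad\text{for all }c_\alpha\in K,
\end{equation}
and that the coordinates $c_\alpha$ of an element of $K$ can be computed. We replace the trace with the Frobenius map, as is done for integral closures in \cite{LP,SS}.

For a basis $\bb=(b_j)$ of $A$, define $\nu_\bb\left(\sum_jc_jb_j\right)=\min_j\{v(c_j)+w(b_j)\}$. Then $\nu_\bb\le w$, with equality if and only if $\bb$ is orthogonal. Write
$$a^p=\sum\nolimits_{j,\alpha}\lambda_{j,\alpha}(a)^p\,u_\alpha b_j,\qquad a\in A.$$
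The maps $\lambda_{j,\alpha}\colon A\to K$ are $K$-linear. They span the dual of $A$, because $a^p=0$ implies $a=0$. Give $\lambda=\lambda_{j,\alpha}$ the weight $\beta_\lambda=(v(u_\alpha)+w(b_j))/p$.

Among these forms, choose a basis $\lambda_1,\dots,\lambda_n$ of the dual of $A$ which minimizes $v(\det(\lambda_i(b_j)))+\sum_i\beta_{\lambda_i}$. Let $\bb'=(b'_i)$ be the basis of $A$ dual to it.

\begin{theorem}\label{frob}
Under these assumptions, suppose that $\g\simeq\Z^q_{\operatorname{lex}}$ for some $q$, and that $g$ is defectless. Starting from any basis, the iteration $\bb\mapsto\bb'$ reaches an orthogonal basis after finitely many steps. Together with Proposition \ref{test} and Theorem \ref{reduction}, it solves the factorization problem for $g$.
\end{theorem}

\begin{proof}
By Proposition \ref{criterion}, there is an orthogonal basis $(z_l)$. Put
$$d(\bb)=\max_l\{w(z_l)-\nu_\bb(z_l)\}.$$
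Expanding in the basis $(z_l)$, we see that $d(\bb)$ is the maximum of $w-\nu_\bb$ on $A\setminus\{0\}$. It is non-negative, it vanishes only if $\bb$ is orthogonal, and it lies in $\frac1{n!}\g$ by (\ref{spec}).

Let $\nu(a)=\nu_\bb(a^p)/p$. Since $w(a)=w(a^p)/p$, we have $w-d(\bb)/p\le\nu\le w$. By (\ref{pbasis}),
$$\nu(a)=\min_\lambda\{v(\lambda(a))+\beta_\lambda\},$$
where $\lambda$ runs over all $\lambda_{j,\alpha}$. Write one of these forms as $\lambda=\sum_ic_i\lambda_i$. Exchanging $\lambda_i$ for $\lambda$ multiplies the determinant by $c_i$. So minimality gives $v(c_i)+\beta_\lambda\ge\beta_{\lambda_i}$ for all $i$. Hence the minimum defining $\nu(a)$ is attained among $\lambda_1,\dots,\lambda_n$.

In particular, $\beta_{\lambda_i}=\nu(b'_i)\le w(b'_i)$, and so $\nu\le\nu_{\bb'}$. We deduce
$$0\le d(\bb')\le d(\bb)/p.$$
These values lie in $\frac1{n!}\g\simeq\Z^q_{\operatorname{lex}}$. Along the iteration, their first coordinate vanishes after finitely many steps, then the second one does, and so on.
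\end{proof}

The theorem applies to all square-free polynomials over $K=\F(t_1,\dots,t_q)$, for a finite field $\F$ and the lexicographic monomial valuation. The monomials with exponents in $[0,p)$ satisfy (\ref{pbasis}). All $g$ are defectless by the stability theorem \cite{Ku}: a function field is defectless for every Abhyankar valuation which is trivial on the ground field.

\subsection{Arbitrary defectless polynomials}

In the remaining cases we resort to a search, as is done in \cite[Sec.~3]{HT} for number fields.

\begin{theorem}\label{search}
Suppose that, besides the basic operations, we can enumerate the elements of $K$. Then there is an algorithm which terminates if and only if $g$ is defectless, and in that case solves the factorization problem for $g$.
\end{theorem}

\begin{proof}
Enumerate the bases of $A$, normalize each one, and apply Proposition \ref{test}. By Proposition \ref{criterion}, we meet an orthogonal basis if and only if $g$ is defectless. Then apply Theorem \ref{reduction}.
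\end{proof}

\subsection{Complexity issues}

Theorems \ref{main} and \ref{finram} count basic operations with exact arithmetic in $K$. We claim no bound on the bit size of the intermediate elements, so these results do not supersede the bounds of \cite{PW} in the discrete rank-one case. For Theorems \ref{frob} and \ref{search} we prove termination only. None of our algorithms computes Maclane--Vaqui\'e chains.

\section{An undecidable factorization problem}

We now show that the defect is an obstruction for every algorithm.

\begin{theorem}\label{undec}
For every prime $p$, there is a computable valued field $(K,v)$, algebraic over $\F_p(t)$, with $\g=\Z[1/p]$ and $k=\F_p$, such that:
\begin{enumerate}
\item[(i)] All basic operations are computable, and so is factorization in $K[x]$.
\item[(ii)] The polynomial $g_m=x^p-x-t^{-m}$ is irreducible over $K$, for every positive integer $m$ prime to $p$.
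\item[(iii)] No algorithm decides, at the input of $m$, whether $g_m$ is irreducible over $\kh$.
\end{enumerate}
Each $g_m$ either splits over $\kh$, or defines an immediate extension of $\kh$ of degree $p$.
\end{theorem}

\begin{proof}
Let $F=\F_p(t)$, with the valuation $\ord_t$, and denote $\wp(z)=z^p-z$. Choose a computably enumerable, non-computable set $H$ of positive integers prime to $p$, and a computable enumeration $m_1,m_2,\dots$ of $H$ without repetitions. Let $P_1,P_2,\dots$ be a computable list of the monic irreducible polynomials of $\F_p[t]$ other than $t$. Choose $\alpha_j\in\overline F$ with
$$\wp(\alpha_j)=a_j:=t^{-m_j}+t/P_j,$$
and put $F_s=F(\alpha_1,\dots,\alpha_s)$ and $K=\bigcup_sF_s$. Let $v$ be an extension of $\ord_t$ to $K$, so that $\kh=KF^h$.

\smallskip
\emph{The valuation.} By Hensel's lemma, $t/P_j\in\wp(F^h)$. Hence $a_j\equiv t^{-m_j}$ modulo $\wp(F^h)$. A nontrivial $\F_p$-linear combination of powers $t^{-m}$, with $p\nmid m$, has a pole of order prime to $p$. So it is not in $\wp(F^h)$, and it defines a ramified extension of $F^h$ of degree $p$. By Artin--Schreier theory, any $s$ distinct powers of this kind define an elementary abelian extension of $F^h$ of degree $p^s$, with no nontrivial unramified subextension. This extension is totally ramified.

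Therefore $[F_s:F]=p^s$, and $\ord_t$ has a unique extension to $F_s$, with value group $p^{-s}\Z$ and residue field $\F_p$. So $\g=\Z[1/p]$ and $k=\F_p$. The field $K$ is the union of an explicit tower, and $v(a)=p^{-s}\ord_t\left(N_{F_s/F}(a)\right)$ for $a\in F_s$. The residue of $a\in\oo$ is the element $c\in\F_p$ with $v(a-c)>0$. An element with a given value in $\g$ is found by search. Thus, (O1)--(O4) are computable.

\smallskip
\emph{The polynomials $g_m$.} Each $g_m$ is irreducible or split, over any extension of $F$. Consider an element $t^{-m}-\sum_jc_ja_j$, with $c_j\in\F_p$. It has a simple pole at $P_j$ if $c_j\ne0$, and a pole of order $m$ at $t$ if all $c_j$ vanish. So it is not in $\wp(F)$, and $g_m$ has no root in $K$. This proves (ii).

On the other hand, $g_m$ splits over $\kh$ if and only if $t^{-m}$ lies in the span of the $t^{-m_j}$ modulo $\wp(F^h)$. This holds if and only if $m\in H$, which proves (iii). If $m\notin H$, a root of $g_m$ generates an extension of $\kh$ of degree $p$. Its residue field is $\F_p$, by the total ramification shown above. Its ramification index is one, because $\g$ is $p$-divisible.

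\smallskip
\emph{Factorization in $K[x]$.} Factorization over the global fields $F_s$ is classical \cite[Ch.~19]{FJ}. Take a monic $f\in F_s[x]$. Write each monic irreducible factor of its norm in $F[x]$ as $h(x^{p^b})$, with $h$ separable and $b\ge0$. Compute $S\ge s$ such that, for $j>S$, all these $h$ have coefficients integral at $P_j$ and discriminant a unit at $P_j$.

Let $M$ be the compositum of $F_S$ and the splitting fields of the $h$. Then $M/F$ is unramified at $P_j$ for all $j>S$. Every subextension of $K/F_S$ of degree $p$ is defined by a nontrivial combination $\sum_{j>S}c_ja_j$, so it is ramified over $F$ at some $P_j$ with $j>S$. Hence $M\cap K=F_S$.

For a root $\theta$ of $f$, the field $F_S(\theta)\cap K$ is separable over $F_S$. So it lies in $M$, and it equals $F_S$. Since $K/F_S$ is Galois, the minimal polynomial of $\theta$ over $F_S$ remains irreducible over $K$. Therefore, the factorization of $f$ over $F_S$ is its factorization over $K$. This completes the proof of (i).
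\end{proof}

\end{document}
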